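\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathscr F}
\newcommand{\cL}{\mathscr L}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm d}

\allowdisplaybreaks

\title[Stochastic equations with arbitrary L\'evy measures]{Stochastic differential equations with arbitrary L\'evy measures on Banach spaces}
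\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the equation $\d Y=\sigma(Y_-)\,\d X$ in a Banach space $V$, where $X$ is an arbitrary L\'evy process in a second Banach space. No integrability condition is imposed on the L\'evy measure. If $V$ has martingale type $p>1$ and cotype $q$, and $\sigma$ is of class $C_b^\gamma$ with $\gamma>q/p$, the Euler approximations converge almost surely to the unique controlled solution. This covers every UMD space. The result extends to $p=1$ when $V$ does not contain the trace classes uniformly. The exponent $q/p$ is optimal for Lipschitz dependence on the initial value, and below $q/p-1$ solutions need not exist.
\end{abstract}

\maketitle

\section{Introduction}

The L\'evy measure $\lambda$ of a L\'evy process $X$ in a separable Banach space $U$ assigns to a Borel set the expected number of jumps per unit time that belong to it. A principal reason for describing these measures is the study of equations
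\begin{equation}\label{eq.SDE}
Y_t=y+\int_0^t\sigma(Y_{s-})\,\d X_s,\qquad t\in[0,1],
\end{equation}
where $Y$ takes values in a Banach space $V$ and $\sigma\colon V\to\cL(U,V)$.

If $U$ and $V$ are Hilbert spaces, every L\'evy measure satisfies
\begin{equation}\label{eq.int}
\int_U(\norm{u}^p\wedge1)\,\lambda(\d u)<\infty
\end{equation}
with $p=2$, and It\^o's fixed point argument solves \eqref{eq.SDE} for every L\'evy process and every Lipschitz coefficient. See Peszat and Zabczyk \cite{PZ}, and Bod\'o, Cox, Jakubowski and Riedle \cite{BCJR} for cylindrical noise.

In Banach spaces the standard theory assumes \eqref{eq.int}, or a variant of it, with $p$ the martingale type of $V$; see \cite{BH,KR,MR}. This is a real restriction. All L\'evy measures on $U$ satisfy \eqref{eq.int} only if $p=2$ and $U$ has cotype $2$; see Araujo and Gin\'e \cite{AG}. Van Neerven and Riedle \cite{NR} described all L\'evy measures on $L^p$-spaces and UMD spaces, using the two-sided estimates of Dirksen \cite{Dirksen} and Yaroslavtsev \cite{Yar}, and pointed to stochastic integration as an application. However, the norms in such estimates are in general not dominated by the operator norm of the integrand. Already for Wiener noise, the fixed point argument in UMD spaces uses a randomised Lipschitz condition \cite{NVW}.

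A second approach is Lyons's theory of rough paths \cite{Lyons}. It applies to paths with jumps once their iterated integrals are given \cite{FZ}. These integrals were constructed for finite-dimensional L\'evy processes and semimartingales in \cite{FS,CF}. For Wiener processes in Banach spaces they were constructed by Ledoux, Lyons and Qian \cite{LLQ} under an exactness condition; see also Dereich \cite{Dereich}. We know of no such construction for general L\'evy measures on Banach spaces. Integrals of second order no longer suffice there, and $X$ need not have finite variation of any order.

Here we show that, for smooth coefficients, no condition on $\lambda$ or $U$ is needed. Let $V$ have martingale type $p$ and cotype $q$, and if $p=1$ assume that $V$ does not contain the trace classes uniformly. Theorem \ref{th.main} solves \eqref{eq.SDE} for every L\'evy process whenever
\[
\sigma\in C_b^\gamma(V;\cL(U,V)),\qquad \gamma>q/p.
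\]
It applies to all UMD spaces, all spaces of nontrivial type and all Banach lattices of finite cotype. For $p=q=2$ the threshold is It\^o's Lipschitz condition, and for $p=1$ it is Lyons's condition for paths of finite $q$-variation. As in rough path theory, uniqueness is proved among \emph{controlled} solutions, those which admit local polynomial approximations in the noise.

The hypotheses are sharp. For every $\gamma<q/p$, Lipschitz dependence on the initial value fails in $\ell^p(\ell^q)$, and for $\gamma<q/p-1$ existence fails (Theorem \ref{th.sharp}). In particular, an equation with a bounded Lipschitz coefficient in the $2$-smooth UMD space $\ell^2(\ell^q)$, $q>4$, may have no solution. This is caused by the jumps and cannot happen for Wiener noise. Theorem \ref{th.trace} shows that the condition on trace classes is necessary too.

The main tool is Proposition \ref{pr.poly}: an integrand which is a polynomial of bounded degree in the noise can be estimated by its operator norm alone. We derive this from an inequality for the diagonal of a random array. Its Gaussian case is an exactness statement in the sense of \cite{LLQ}, and its proof adapts Pisier's submultiplicativity argument for spaces not containing $\ell^1_n$ uniformly \cite{Pisier73}. To pass from polynomials to solutions we use ideas from Gubinelli's controlled paths \cite{Gub}, Davie's discrete approximations \cite{Davie} and L\^e's stochastic sewing lemma in spaces of martingale type $p$ \cite{Le}. The versions that we need are proved below.

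All vector spaces are real and all random vectors are strongly measurable. We write $\norm{Z}_m=(\E\norm{Z}^m)^{1/m}$ and $[n]=\{1,\dots,n\}$. The notation $A\lesssim B$ means $A\le CB$. The constant may depend on the spaces, the law of $X$, the coefficient $\sigma$, and fixed exponents and degrees. It never depends on the mesh, the time interval or the initial value.

\section{Preliminaries}

\subsection{Type, cotype and trace classes}

A Banach space $V$ has \emph{martingale type} $p\in[1,2]$ if there is $T\ge1$ with
\[
\Norm{\sum_jd_j}_p\le T\Bigl(\sum_j\norm{d_j}_p^p\Bigr)^{1/p}
\]
for all finite martingale difference sequences in $L^p(\Omega;V)$. Every space has martingale type $1$. It has \emph{cotype} $q\in[2,\infty)$ if $(\sum_j\norm{v_j}^q)^{1/q}\lesssim\norm{\sum_j\eps_jv_j}_2$, where $(\eps_j)$ is a Rademacher sequence. In that case, for $m\in[1,\infty)$, the space $L^m(\Omega;V)$ has cotype $m\vee q$, and Gaussian and Rademacher sums in $V$ have equivalent $L^m$-norms. For these facts and the Kahane--Khintchine inequalities see \cite[Chapters 6 and 7]{HNVW2}.

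Let $S_1^n$ be the space of $n\times n$ matrices with the trace norm. We say that $V$ \emph{contains the trace classes uniformly} if, for some $C$, every $S_1^n$ is $C$-isomorphic to a subspace of $V$. Until the end of Section \ref{se.SDE} we assume:
\begin{enumerate}
\item[(H)] $V$ is separable, has martingale type $p\in[1,2]$ and cotype $q\in[2,\infty)$, and does not contain the trace classes uniformly.
\end{enumerate}
For $p>1$ the last condition is automatic, since $S_1^n$ contains $\ell^1_n$. Conversely, a separable space satisfying the last condition does not contain $\ell^\infty_n$ uniformly. By the Maurey--Pisier theorem it then satisfies (H) with $p=1$ and some $q$.

\subsection{L\'evy processes}\label{ss.Levy}

Let $U$ be a separable Banach space, and let $X$ be a c\`adl\`ag L\'evy process in $U$ with respect to a filtration $(\cF_t)_{t\in[0,1]}$ satisfying the usual conditions. Let $\Omega_n$ be the event that $X$ has no jump of norm greater than $n$ in $[0,1]$, and put $\PP_n=\PP(\,\cdot\mid\Omega_n)$. These jumps form a compound Poisson process independent of the rest of $X$. Hence under $\PP_n$ the process $X$ is an $(\cF_t)$-L\'evy process with bounded jumps. Moreover $\PP(\Omega_n)\uparrow1$.

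If $X$ has bounded jumps, it has moments of all orders \cite{deAcosta}. We then write $X_t=M_t+ta$, where $M$ is a centred L\'evy process and $a\in U$.

\begin{lemma}\label{le.small-time}
If $X$ has bounded jumps, then for $m\in[1,\infty)$, $A\in\cL(U,V)$ and $h\in(0,1]$,
\[
\norm{AX_h}_m\lesssim h^{1/(m\vee q)}\norm{A}.
\]
\end{lemma}

\begin{proof}
We may assume $m\ge q$ and $a=0$. Let $n=\lfloor1/h\rfloor$. Since $V$ has cotype $m$, symmetrisation of the $n$ independent increments gives
$n\norm{AX_h}_m^m\lesssim\norm{AX_{nh}}_m^m\le\norm{A}^m\norm{X_1}_m^m$.
\end{proof}

\subsection{Coefficients and solutions}

Let $\gamma>0$ and $\ell=\lceil\gamma\rceil-1$. A map $f$ between Banach spaces is of class $C_b^\gamma$ if it is $\ell$ times Fr\'echet differentiable, $f,Df,\dots,D^\ell f$ are bounded, and $D^\ell f$ is H\"older continuous of order $\gamma-\ell$. Thus $C_b^1$ means bounded and Lipschitz. If $T_zf$ is the Taylor polynomial of degree $\ell$ at $z$, then
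\begin{equation}\label{eq.Taylor}
\norm{f(v)-T_zf(v)}\lesssim\norm{v-z}^\gamma\qquad\text{for all }v,z.
\end{equation}

A \emph{dyadic length} is a number $2^{-n}$, $n\ge0$. A \emph{dyadic interval} is an interval $[ih,(i+1)h]\subseteq[0,1]$ with $h$ a dyadic length and $i$ an integer. The mesh $\delta$ is always a dyadic length.

\begin{definition}\label{de.solution}
A \emph{solution} of \eqref{eq.SDE} is an adapted c\`adl\`ag process $Y$ in $V$ such that, for every dyadic rational $t\in[0,1]$ and every $v^*\in V^*$,
\[
\scapro{Y_t-y}{v^*}=\lim_{\delta\downarrow0}\sum_{0\le i\delta<t}\scapro{\sigma(Y_{i\delta})(X_{(i+1)\delta}-X_{i\delta})}{v^*}\quad\text{in probability}.
\]
\end{definition}

This weak notion makes the counterexamples stronger. For the solution that we construct, the Riemann sums converge in the norm of $V$. The \emph{Euler approximation} $Y^\delta$ is defined by $Y^\delta_0=y$ and
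\[
Y^\delta_t=Y^\delta_{i\delta}+\sigma(Y^\delta_{i\delta})(X_t-X_{i\delta}),\qquad i\delta\le t\le(i+1)\delta.
\]

\section{Ordered sums in Banach spaces}

In this section $m\in[1,\infty)$ is fixed.

\subsection{Diagonals of random arrays}

Let $g_n=g_n(V)\le1$ be the least constant such that
\[
\Norm{\sum_{i=1}^nb(G_i,G_i')}_2\le ng_n\norm{b(G_1,G_1')}_2
\]
for all $d$ and all bilinear maps $b\colon\R^d\times\R^d\to V$. Here and below, $G_i,G_i'$ denote independent standard Gaussian vectors.

\begin{lemma}\label{le.Gauss}
We have $\liminf_{n\to\infty}g_n=0$.
\end{lemma}

\begin{proof}
A sum of $k$ independent copies of $b(G_1,G_1')$ is a bilinear function of two standard Gaussian vectors in $\R^{kd}$. Hence $g_{kn}\le g_kg_n$. It therefore suffices to prove that, if $n\ge2$ and $g_n=1$, then $S_1^n$ embeds almost isometrically into $V$.

Choose $b_\nu$ with $\norm{b_\nu(G_1,G_1')}_2=1$ and $\norm{\sum_{i\le n}b_\nu(G_i,G_i')}_2\to n$. Define random seminorms on $n\times n$ matrices by
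\[
\rho_\nu(A)=\Norm{\sum_{i,j\le n}A_{ij}b_\nu(G_i,G_j')},
\]
and put $\zeta_{\nu,i}=\norm{b_\nu(G_i,G_i')}$. We have $\rho_\nu(\mathrm{Id})\le\sum_i\zeta_{\nu,i}$ and
\[
\E\Bigl(\sum_i\zeta_{\nu,i}\Bigr)^2=n+n(n-1)(\E\zeta_{\nu,1})^2\le n^2.
\]
It follows that $\E\zeta_{\nu,1}\to1$, and then that $\zeta_{\nu,1}\to1$ and $\rho_\nu(\mathrm{Id})\to n$ in $L^2$. By rotation invariance, $\rho_\nu(x\otimes x')\to1$ and $\rho_\nu(O)\to n$ in $L^2$ for all unit vectors $x,x'$ and all orthogonal matrices $O$.

Along a subsequence these limits hold almost surely on countable dense sets of $x,x',O$, which we take to include the basis vectors. Fix such an outcome. Along a further subsequence, $\rho_\nu$ converges uniformly on bounded sets to a seminorm $\rho$ with $\rho(x\otimes x')=1$ and $\rho(O)=n$ for all $x,x',O$. Let $A=\sum_is_ix_i\otimes x_i'$ be a singular value decomposition with $0\le s_i\le1$. Then $\rho(A)\le\sum_is_i$, and
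\[
n=\rho\Bigl(\sum_ix_i\otimes x_i'\Bigr)\le\rho(A)+\sum_i(1-s_i).
\]
So $\rho$ is the trace norm, as required.
\end{proof}

We next remove the Gaussian structure. Call an array $(Z_{ij})_{i,j\le n}$ in $L^m(\Omega;V)$ \emph{symmetric} if its law is invariant under permutations and sign changes of the rows and, separately, of the columns.

\begin{proposition}\label{pr.diagonal}
There is $\eps>0$ such that, for every power of two $n$ and every symmetric array,
\[
\Norm{\sum_{i\le n}Z_{ii}}_m\lesssim n^{-\eps}\Norm{\sum_{i,j\le n}Z_{ij}}_m.
\]
\end{proposition}

\begin{proof}
Let $\alpha_n$ be the supremum of the ratio of the two norms. For any array whose law is invariant under sign changes of rows and columns, averaging $\sum_{i,j}\eps_i\eps_jZ_{ij}$ over the signs shows that the diagonal sum has at most the norm of the full sum. Thus $\alpha_n\le1$.

Given a symmetric array indexed by $[k]\times[n]$, apply the definition first to $(\sum_{i,j}Z_{(r,i),(s,j)})_{r,s\le k}$ and then to $(\sum_rZ_{(r,i),(r,j)})_{i,j\le n}$. This gives $\alpha_{kn}\le\alpha_k\alpha_n$. It remains to find one power of two with $\alpha_n<1$.

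Let $G_i,G_j'$ be standard Gaussian vectors in $\R^d$, independent of $Z$, and put
\[
\Xi=\sum_{i,j\le n}\scapro{G_i}{G_j'}Z_{ij}.
\]
Conditionally on $Z$, this is a sum of $d$ independent copies of a Gaussian bilinear form with coefficients $Z_{ij}$. We use the definition of $g_d$, the Kahane--Khintchine inequalities, and the comparison of Gaussian and Rademacher sums in each variable. With constants independent of $d$ and $n$, this yields
\begin{equation}\label{eq.marks}
\norm{\Xi}_m\lesssim dg_d\Norm{\sum_{i,j}\eps_i\eps_j'Z_{ij}}_m=dg_d\Norm{\sum_{i,j}Z_{ij}}_m.
\end{equation}

Now fix the Gaussian vectors and a permutation $\pi$, and put $t_i=\scapro{G_i}{G'_{\pi(i)}}$. By the first paragraph, the $L^m$-norm of $\Xi$ with respect to $Z$ is at least
\[
\Norm{\sum_it_iZ_{i\pi(i)}}_m=\Norm{\sum_it_iZ_{ii}}_m\ge\Bigl|\frac1n\sum_it_i\Bigr|\,\Norm{\sum_iZ_{ii}}_m.
\]
The last step follows by averaging over permutations of the exchangeable sequence $(Z_{ii})$.

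For fixed $d$ and $n\to\infty$, the empirical measures of $(G_i)$ and $(G_i')$ converge almost surely to the Gaussian law in the quadratic Wasserstein distance. Hence $\min_\pi\frac1n\sum_i|G_i-G'_{\pi(i)}|^2\to0$, and so $\max_\pi\frac1n\sum_it_i\to d$. By Fatou's lemma, $\norm{\Xi}_m\ge\frac d2\norm{\sum_iZ_{ii}}_m$ for all $n\ge n(d)$. Together with \eqref{eq.marks} this gives $\limsup_n\alpha_n\lesssim g_d$ for every $d$. Lemma \ref{le.Gauss} completes the proof.
\end{proof}

\subsection{Ordered and complete sums}

Let $\xi_1,\xi_2,\dots$ be independent, identically distributed random elements of a measurable space $\Sigma$, and let $(\xi_i^l)_i$, $l\ge1$, be independent copies of this sequence. For a kernel $c\colon\Sigma^k\to V$ in $L^m$, put
\[
O_r(c)=\sum_{1\le i_1<\dots<i_k\le r}c(\xi_{i_1},\dots,\xi_{i_k}),\qquad
D_n(c)=\sum_{i\in[n]^k}c(\xi^1_{i_1},\dots,\xi^k_{i_k}).
\]
For $k=0$ both equal the constant $c$. Let $n=2^L$. For $0\le j\le L$, the \emph{$j$-blocks} are the $2^j$ consecutive intervals of equal length that partition $[n]$. For $k\ge2$, let $O_r^j(c)$ be the part of $O_r(c)$ in which $i_{k-1}$ and $i_k$ lie in the same $j$-block.

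We shall use de la Pe\~na's decoupling inequality \cite[Theorem 3.1.1]{PG} in the following form. For every set $\Delta\subseteq[n]^k$ of tuples with distinct entries,
\begin{equation}\label{eq.decoupling}
\Norm{\sum_{i\in\Delta}c(\xi_{i_1},\dots,\xi_{i_k})}_m\le C_k\Norm{\sum_{i\in\Delta}c(\xi^1_{i_1},\dots,\xi^k_{i_k})}_m.
\end{equation}
This direction holds in every Banach space and requires no symmetry of $c$ or $\Delta$.

\begin{proposition}\label{pr.ordered}
There is $\eps>0$ such that, for fixed $k$ and all $r\le n=2^L$ and $j\le L$,
\[
\norm{O_r(c)}_m\lesssim\norm{D_n(c)}_m,\qquad
\norm{O^j_r(c)}_m\lesssim2^{-\eps j}\norm{D_n(c)}_m.
\]
\end{proposition}

\begin{proof}
By \eqref{eq.decoupling} it suffices to estimate the decoupled sums. Let $\E_l$ integrate out the $l$-th variable. We use the Hoeffding decomposition
\[
c=\sum_{A\subseteq[k]}c_A,\qquad c_A=\prod_{l\in A}(\mathrm{Id}-\E_l)\prod_{l\notin A}\E_l\,c.
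\]
The sum $D_n(c_A)$ is obtained from $D_n(c)$ by the corresponding operations on the sequences $\xi^l$, so $\norm{D_n(c_A)}_m\le2^k\norm{D_n(c)}_m$.

Fix $A$. For $i\in[n]^A$ put $Z_i=c_A((\xi^l_{i_l})_{l\in A})\prod_{l\in A}\eps^l_{i_l}$, with independent Rademacher variables. By symmetrisation in each variable, sums of the $Z_i$ and the corresponding sums of $c_A$ have equivalent norms. In particular,
\begin{equation}\label{eq.complete}
\Norm{\sum_{i\in[n]^A}Z_i}_m\lesssim n^{|A|-k}\norm{D_n(c)}_m.
\end{equation}
The norm of a sum of the $Z_i$ over any index set does not increase if we impose a further condition of one of the following kinds:
\begin{enumerate}[\rm(i)]
\item one given index belongs to a given set;
\item two given indices lie in the same $\ell$-block.
\end{enumerate}
For (i), take a conditional expectation in the signs. For (ii), attach a new random sign to each $\ell$-block, apply it to both indices, and average.

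We have $i<i'$ if and only if, for some $\ell$, the two indices lie in the same $\ell$-block, with $i$ in its left half and $i'$ in its right half. This $\ell$ is unique. Hence the increasing tuples with $i_k\le r$ are partitioned into sets $\Delta(\ell_1,\dots,\ell_{k-1})$, where $\ell_l$ belongs to the pair $(i_l,i_{l+1})$. Once the indices outside $A$ are fixed, each of these sets is described by conditions of kinds (i) and (ii). There are at most $n^{k-|A|}$ ways to fix those indices. For $k=1$ this and \eqref{eq.complete} finish the proof.

Let $k\ge2$ and let $\ell=\ell_l$ be the largest of $\ell_1,\dots,\ell_{k-1}$. We claim that the sum of $c_A$ over $\Delta(\ell_1,\dots,\ell_{k-1})$ has norm $\lesssim2^{-2\eps\ell}\norm{D_n(c)}_m$ for some $\eps>0$. There are three cases.

If $l,l+1\in A$, first impose on the sum in \eqref{eq.complete} that $i_l$ and $i_{l+1}$ lie in the same $\ell$-block. The sums over pairs of $\ell$-blocks form a symmetric array, so Proposition \ref{pr.diagonal} gives the required factor.

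If exactly one of $l,l+1$ belongs to $A$, first impose that this index lies in the $\ell$-block prescribed by the other. The $2^\ell$ sums over single blocks have equal norms, and their joint law is invariant under sign changes. The cotype of $L^m(\Omega;V)$ gives a factor $\lesssim2^{-\ell/(m\vee q)}$.

If $l,l+1\notin A$, there are at most $2^{-\ell}n^{k-|A|}$ admissible choices of the indices outside $A$.

In each case the remaining conditions do not increase the norm, and the claim follows. Only sets with $\ell\ge\ell_{k-1}\ge j$ contribute to $O_r^j(c)$, and
$\sum_{\ell\ge j}(\ell+1)^{k-1}2^{-2\eps\ell}\lesssim2^{-\eps j}$. Finally, $O_r=O_r^0$.
\end{proof}

A \emph{polynomial of degree at most $N$} is a sequence
\begin{equation}\label{eq.polynomial}
P_r=\sum_{k=0}^NO_r(c_k),\qquad 0\le r\le n.
\end{equation}
The kernels need not be multilinear. They may depend on a random parameter independent of all the $\xi_i$ and $\xi_i^l$, and norms then include this parameter. Proposition \ref{pr.ordered} remains true by Fubini's theorem. If all $P_r$ belong to $L^m$, then so do the $c_k$ with $k\le n$, by induction on $k$.

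\begin{lemma}\label{le.inverse}
Let $N_1$ be the least power of two with $N_1\ge N$, and let $n=2^L\ge N_1$. Every $V$-valued polynomial \eqref{eq.polynomial} satisfies
\[
\max_{k\le N}\norm{D_n(c_k)}_m\lesssim\max_{r\le n}\norm{P_r}_m.
\]
\end{lemma}

\begin{proof}
The case $N=0$ is trivial. Let $n'=n/N_1$, and let $B_1,\dots,B_N\subseteq[n]$ be consecutive intervals of length $n'$. For $A\subseteq[N]$, let $P(A)$ be the part of $P_n$ that uses only indices from $\bigcup_{l\in A}B_l$. It has the law of $P_{|A|n'}$. In $\sum_A(-1)^{N-|A|}P(A)$ only the tuples meeting every $B_l$ survive, so this sum has the law of $D_{n'}(c_N)$. Moreover, $D_n(c_N)$ is a sum of $N_1^N$ variables with that law. This proves the bound for $k=N$. By Proposition \ref{pr.ordered} we may subtract $O_r(c_N)$ from $P_r$ and conclude by induction on $N$.
\end{proof}

\section{Riemann sums of controlled integrands}

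In this section $X$ has bounded jumps. Fix a mesh $\delta$. Processes are considered at the points of $\delta\Z$, and intervals are dyadic and of length at least $\delta$. For $I=[s,s+h]$ and an adapted $\cL(U,V)$-valued process $\Theta$, put
\[
\cR_I(\Theta)_t=\cR_I^\delta(\Theta)_t=\sum_{s\le i\delta<t}\Theta_{i\delta}(X_{(i+1)\delta}-X_{i\delta}),\qquad
\norm{\Theta}_{m,I}=\max_{t\in I\cap\delta\Z}\norm{\Theta_t}_m.
\]
The same norm is used for processes with values in other spaces. We omit $I$ from $\cR_I$ when $I=[0,1]$.

Let $\xi_i=(X_{s+(i-1)\delta+u}-X_{s+(i-1)\delta})_{0\le u\le\delta}$ be the path segments in $I$. A \emph{polynomial on $I$} is a process $\Phi_{s+r\delta}=P_r$ of the form \eqref{eq.polynomial}, with values in some Banach space, whose kernels are strongly measurable with respect to $\cF_s$ and the segments. The following properties follow by regrouping terms.
\begin{enumerate}[\rm(P1)]
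\item A bounded multilinear function of polynomials is a polynomial, whose degree is at most the sum of the degrees. (Group the terms by the union of their index sets.)
\item If $\Phi$ is a polynomial of degree at most $N$, then $\cR_I(\Phi)$ is one of degree at most $N+1$.
\item Restriction to a subinterval or to a coarser mesh preserves polynomials and does not increase the degree. (In the first case, absorb the earlier segments into the kernels. In the second, group the terms by the set of coarse steps that they meet.)
\end{enumerate}

\begin{proposition}\label{pr.poly}
For $m\in[1,\infty)$ there is $\eps>0$ such that every $\cL(U,V)$-valued polynomial $\Phi$ on $I$ of degree at most $N$ satisfies
\begin{equation}\label{eq.poly}
\norm{\cR_I(\Phi)}_{m,I}\lesssim|I|^{1/(m\vee q)}\norm{\Phi}_{m,I}.
\end{equation}
Moreover, for meshes $\delta\le\delta'\le|I|$ and $t\in I\cap\delta'\Z$,
\begin{equation}\label{eq.poly-mesh}
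\norm{\cR^\delta_I(\Phi)_t-\cR^{\delta'}_I(\Phi)_t}_m\lesssim(\delta'/|I|)^\eps\norm{\Phi}_{m,I}.
\end{equation}
\end{proposition}

\begin{proof}
Let $h=|I|$ and $n=h/\delta$. If $n<N_1$, both estimates follow from Lemma \ref{le.small-time}, independence and the triangle inequality.

Let $n\ge N_1$. Denote the kernels of $\Phi$ by $c_k$ and the endpoint of a segment $\xi$ by $x(\xi)$. Put
\[
\tilde c_k(\xi_1,\dots,\xi_{k+1})=c_k(\xi_1,\dots,\xi_k)\,x(\xi_{k+1}).
\]
For $t=s+r\delta$ we have $\cR^\delta_I(\Phi)_t=\sum_{k\ge0}O_r(\tilde c_k)$. The difference in \eqref{eq.poly-mesh} equals $\sum_{k\ge1}O_r^j(\tilde c_k)$, where $2^j=h/\delta'$.

Let $X'$ be an independent copy of $X$. Then $D_n(\tilde c_k)$ has the law of $D_n(c_kX_h')$, and the $c_kX_h'$ are the kernels of the $V$-valued polynomial $\Phi X_h'$. Lemmas \ref{le.inverse} and \ref{le.small-time} give
\[
\norm{D_n(\tilde c_k)}_m\lesssim\norm{\Phi X_h'}_{m,I}\lesssim h^{1/(m\vee q)}\norm{\Phi}_{m,I}.
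\]
Both assertions now follow from Proposition \ref{pr.ordered}.
\end{proof}

\begin{definition}
An adapted $\cL(U,V)$-valued process $\Theta$ with $\norm{\Theta}_{p,I}<\infty$ is \emph{$(N,\beta,K)$-controlled on $I$} if, for every dyadic interval $J\subseteq I$, there is a polynomial $\Phi^J$ on $J$ of degree at most $N$ with
\[
\norm{\Theta-\Phi^J}_{p,J}\le K|J|^\beta.
\]
We always require that $\theta:=\beta+1/q>1/p$.
\end{definition}

The next lemma is a discrete form of the sewing argument in \cite{Le}.

\begin{lemma}\label{le.sewing}
If $\Theta$ is $(N,\beta,K)$-controlled on $I$, then
\begin{equation}\label{eq.sewing}
\norm{\cR_I(\Theta)}_{p,I}\lesssim|I|^{1/q}\norm{\Theta}_{p,I}+K|I|^\theta.
\end{equation}
If $I=[0,1]$, then for some $\kappa>0$, all meshes $\delta'\ge\delta$ and all $t\in I\cap\delta'\Z$,
\begin{equation}\label{eq.sewing-mesh}
\norm{\cR^\delta(\Theta)_t-\cR^{\delta'}(\Theta)_t}_p\lesssim(\delta')^\kappa(\norm{\Theta}_{p,I}+K).
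\end{equation}
The constants and $\kappa$ do not depend on $\Theta$ or $K$.
\end{lemma}

\begin{proof}
For a dyadic length $H\in[\delta,|I|]$, let $\Phi^{(H)}$ equal $\Phi^J$ on $[\min J,\max J)$ for each $J$ of length $H$. We claim that
\begin{equation}\label{eq.tail}
\norm{\cR_I(\Theta-\Phi^{(H)})}_{p,I}\lesssim K|I|^{1/p}H^{\theta-1/p}.
\end{equation}
The drift contributes at most $\norm{a}\,|I|KH^\beta$, which is admissible since $\theta-1/p\le\beta$. So we may replace $X$ by $M$, and it then suffices to estimate the martingale at the right endpoint of $I$. Write
\[
\Theta-\Phi^{(H)}=(\Theta-\Phi^{(\delta)})+\sum_{\delta\le h<H}(\Phi^{(h)}-\Phi^{(2h)}),
\]
the sum being over dyadic lengths. On each interval of length $h$, the difference $\Phi^{(h)}-\Phi^{(2h)}$ is given by a polynomial of norm $\lesssim Kh^\beta$. By \eqref{eq.poly}, its Riemann sum over that interval has norm $\lesssim Kh^\theta$. These $|I|/h$ sums are martingale differences, so their total has norm $\lesssim K(|I|/h)^{1/p}h^\theta$. By Lemma \ref{le.small-time}, the term $\Theta-\Phi^{(\delta)}$ obeys the same bound with $h=\delta$. Summation over $h$ gives \eqref{eq.tail}.

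Taking $H=|I|$ and applying \eqref{eq.poly} to $\Phi^I$ proves \eqref{eq.sewing}.

Now let $I=[0,1]$ and $H\ge\delta'$. By (P3), estimate \eqref{eq.tail} holds for both meshes with the same $\Phi^{(H)}$. Apply \eqref{eq.poly-mesh} on each interval of length $H$. The left-hand side of \eqref{eq.sewing-mesh} is then
\[
\lesssim KH^{\theta-1/p}+H^{-1}(\delta'/H)^\eps(\norm{\Theta}_{p,I}+K).
\]
Choose $H$ comparable to $(\delta')^{\eps/(2+2\eps)}$.
\end{proof}

For the solution of a Lipschitz equation, it is enough to find polynomials that solve the equation approximately.

\begin{lemma}\label{le.apriori}
Given $N$, $\beta>1/p-1/q$ and $\Lambda$, there is $h_0>0$ with the following property. Let $|I|\le h_0$, and let $F_t\colon V\to\cL(U,V)$ be random $\Lambda$-Lipschitz maps. Let $Z=Z_{\min I}+\cR_I(\Theta)$, where $\Theta_t=F_t(Z_t)$ is adapted and belongs to $L^p$. Suppose that for each dyadic $J\subseteq I$ there is a polynomial $\Phi^J$ of degree at most $N$ such that $P^J:=Z_{\min J}+\cR_J(\Phi^J)$ satisfies
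\[
\norm{\Phi^J-F(P^J)}_{p,J}\le W|J|^\beta.
\]
Then $\norm{\Theta-\Phi^J}_{p,J}\le2W|J|^\beta$ and $\norm{Z-P^J}_{p,J}\lesssim W|J|^\theta$ for all such $J$.
\end{lemma}

\begin{proof}
Let $K=\max_J|J|^{-\beta}\norm{\Theta-\Phi^J}_{p,J}$. This is finite because the mesh is fixed. The process $\Theta-\Phi^J$ is $(N,\beta,K)$-controlled on $J$, so \eqref{eq.sewing} gives $\norm{Z-P^J}_{p,J}\le CK|J|^\theta$. Since
\[
\norm{\Theta-\Phi^J}_{p,J}\le\Lambda\norm{Z-P^J}_{p,J}+W|J|^\beta,
\]
we obtain $K\le C\Lambda h_0^{1/q}K+W$. For small $h_0$ this yields $K\le2W$.
\end{proof}

\section{Stochastic equations with arbitrary L\'evy noise}\label{se.SDE}

Let $\sigma\in C_b^\gamma(V;\cL(U,V))$ with $\gamma>q/p$, and let $\Lambda$ be its Lipschitz constant. Decreasing $\gamma$, we assume $\gamma<q/p+1$. Since $V$ is separable, $\sigma$ and its derivatives have separable ranges, so the kernels below are strongly measurable.

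In the next three results, $X$ has bounded jumps and the mesh $\delta$ is fixed. We write $Y^{s,z}$ for the Euler approximation started from $z$ at time $s$.

\begin{lemma}\label{le.local}
There is $N$ with the following property. For every $J=[s,s+h]$ and $z\in V$ there is a polynomial $\Phi^z$ on $J$ of degree at most $N$ such that $P^z=z+\cR_J(\Phi^z)$ satisfies
\[
\norm{\Phi^z-\sigma(P^z)}_{p,J}\lesssim h^{1/p},\qquad
\norm{P^z-z}_{m,J}\lesssim h^{1/(m\vee q)}\quad(1\le m<\infty).
\]
For every $\cF_s$-measurable $z$, the process $\sigma(Y^{s,z})$ is $(N,1/p,C)$-controlled on $J$. If $h$ is small enough, then also
\begin{equation}\label{eq.local}
\norm{Y^{s,z}-P^z}_{p,J}\lesssim h^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
Put $P^{(0)}=z$, and define recursively
\[
\Phi^{(k)}=T_z\sigma(P^{(k)}),\qquad P^{(k+1)}=z+\cR_J(\Phi^{(k)}).
\]
By (P1) and (P2) these are polynomials of degrees bounded in terms of $k$ and $\gamma$. By induction and \eqref{eq.poly}, $\norm{\Phi^{(k)}}_{m,J}\lesssim1$ and $\norm{P^{(k)}-z}_{m,J}\lesssim h^{1/(m\vee q)}$ for each fixed $k$ and all $m$. As $\gamma p>q$, \eqref{eq.Taylor} gives
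\[
\norm{\Phi^{(k)}-\sigma(P^{(k)})}_{p,J}\lesssim\norm{P^{(k)}-z}_{\gamma p,J}^\gamma\lesssim h^{1/p}.
\]
Let $d_k=\norm{P^{(k+1)}-P^{(k)}}_{p,J}$. Then $d_0\lesssim h^{1/q}$ and, by \eqref{eq.poly},
\[
d_k\lesssim h^{1/q}\norm{\Phi^{(k)}-\Phi^{(k-1)}}_{p,J}\lesssim h^{1/q}(d_{k-1}+h^{1/p}).
\]
Hence $d_k\lesssim h^{1/p}$ for $k=\lceil q/p\rceil$, and we take $\Phi^z=\Phi^{(k)}$.

The kernels depend measurably on $z$, so we may substitute an $\cF_s$-measurable initial value. On short intervals, the remaining assertions follow from Lemma \ref{le.apriori} with $F=\sigma$ and $\beta=1/p$. On intervals longer than $h_0$ the zero polynomial approximates $\sigma(Y^{s,z})$ well enough, since $\sigma$ is bounded.
\end{proof}

\begin{lemma}\label{le.Lipschitz}
For every $I=[s,s+h]$ and $y,y'\in V$,
\[
\norm{Y^{s,y}-Y^{s,y'}-(y-y')}_{p,I}\lesssim h^{1/q}\norm{y-y'}.
\]
\end{lemma}

\begin{proof}
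For a single step this follows from Lemma \ref{le.small-time}. By composing a bounded number of estimates, we may therefore assume that $h$ is small.

The map $B(v,v')=\int_0^1D\sigma(v'+\tau(v-v'))\,\d\tau$ is of class $C_b^{\gamma-1}$. The difference $Z=Y^{s,y}-Y^{s,y'}$ solves the linear equation
\[
Z=y-y'+\cR_I\bigl(B(Y^{s,y},Y^{s,y'})Z\bigr).
\]
Put $m=q/(\gamma-1)>p$ and $\beta=1/m$. Then
\[
\theta=\beta+1/q=\gamma/q>1/p.
\]
We construct the approximate solutions required by Lemma \ref{le.apriori}.

Fix a dyadic interval $J\subseteq I$ with left endpoint $u$, and $z,z'\in V$. Let $B_t=B(Y^{u,z}_t,Y^{u,z'}_t)$, and consider the polynomial $\widehat B=T_{(z,z')}B(P^z,P^{z'})$ on $J$. All its moments are bounded. By \eqref{eq.Taylor} and Lemma \ref{le.local},
\[
\norm{B(P^z,P^{z'})-\widehat B}_{m,J}\lesssim\bigl(\norm{P^z-z}_{q,J}+\norm{P^{z'}-z'}_{q,J}\bigr)^{\gamma-1}\lesssim|J|^\beta.
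\]
Let $\rho_t=\norm{Y_t^{u,z}-P_t^z}+\norm{Y_t^{u,z'}-P_t^{z'}}$. The map $B$ is bounded and H\"older continuous of order $(\gamma-1)\wedge1$, so
\[
\norm{B_t-B(P_t^z,P_t^{z'})}^m\lesssim(\rho_t\wedge1)^{m\wedge q}\le\rho_t^p.
\]
By \eqref{eq.local}, $\E\rho_t^p\lesssim|J|$. Altogether,
\begin{equation}\label{eq.B}
\norm{B_\cdot-\widehat B}_{m,J}\lesssim|J|^\beta.
\end{equation}

Put $\zeta=z-z'$, $Q^{(0)}=\zeta$, and
\[
\Psi^{(k)}=\widehat BQ^{(k)},\qquad Q^{(k+1)}=\zeta+\cR_J(\Psi^{(k)}).
\]
By \eqref{eq.poly} and induction, every moment norm of $Q^{(k)}$ and $\Psi^{(k)}$ is $\lesssim\norm{\zeta}$. Since $m>p$, H\"older's inequality and \eqref{eq.B} give
$\norm{\Psi^{(k)}-B_\cdot Q^{(k)}}_{p,J}\lesssim|J|^\beta\norm{\zeta}$.
The numbers $d_k=\norm{Q^{(k+1)}-Q^{(k)}}_{p,J}$ therefore satisfy
\[
d_0\lesssim|J|^{1/q}\norm{\zeta},\qquad d_k\lesssim|J|^{1/q}(d_{k-1}+|J|^\beta\norm{\zeta}).
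\]
With $k=\lceil\gamma\rceil$, $\Psi=\Psi^{(k)}$ and $Q=Q^{(k+1)}=\zeta+\cR_J(\Psi)$, we obtain
\[
\norm{\Psi-B_\cdot Q}_{p,J}\lesssim|J|^\beta\norm{\zeta},\qquad
\norm{Q-\zeta}_{p,J}\lesssim|J|^{1/q}\norm{\zeta}.
\]

Now substitute $z=Y^{s,y}_u$ and $z'=Y^{s,y'}_u$, which are independent of the noise in $J$. The hypothesis of Lemma \ref{le.apriori} holds with $F_t(v)=B(Y_t^{s,y},Y_t^{s,y'})v$ and $W=C\norm{Z}_{p,I}<\infty$. Its conclusion for $J=I$ gives
\[
\norm{Z-(y-y')}_{p,I}\lesssim h^{1/q}\norm{y-y'}+h^\theta\norm{Z}_{p,I}.
\]
Since $\theta\ge1/q$, the assertion follows for small $h$.
\end{proof}

The following stability estimate yields both existence and uniqueness.

\begin{proposition}\label{pr.stability}
Let $\Theta$ be $(N,\beta,K)$-controlled on $[0,1]$, let $Z=y+\cR(\Theta)$, and suppose that $\norm{\Theta-\sigma(Z)}_{p,[0,1]}\le\eta$, where $\eta>0$. Then
\[
\norm{Z-Y^\delta}_{p,[0,1]}\le C(\eta+\eta^\kappa),
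\]
where $C$ and $\kappa>0$ may depend on $N,\beta,K$, but not on $\delta$ or $\eta$.
\end{proposition}

\begin{proof}
We may assume $\beta\le1/p$. For a dyadic length $h\ge\delta$, put
\[
e(h)=\max_{J=[s,s+h]}\norm{Z-Y^{s,Z_s}}_{p,J}<\infty,
\]
the maximum being over dyadic intervals. We must estimate $e(1)$. Restarting the Euler approximation from $Z$ at the midpoint and using Lemma \ref{le.Lipschitz} gives
\begin{equation}\label{eq.doubling}
e(2h)\lesssim e(h).
\end{equation}

\emph{Step 1: a local estimate.} On $J$ we have $Z-Y^{s,Z_s}=\cR_J(\Theta-\sigma(Y^{s,Z_s}))$. This integrand has norm at most $\eta+\Lambda e(h)$, and it is controlled by Lemma \ref{le.local}. By \eqref{eq.sewing}, $e(h)\lesssim h^{1/q}(\eta+e(h))+h^\theta$. We absorb $e(h)$ for small $h$, use Lemma \ref{le.small-time} for $h=\delta$, and use \eqref{eq.doubling} for large $h$. This gives
\begin{equation}\label{eq.step1}
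e(\delta)\lesssim\eta,\qquad e(h)\lesssim\eta+h^\theta.
\end{equation}

\emph{Step 2: propagation.} Fix $\alpha\in(1/p,\theta)$ and a power of two $L$ with $7TL^{1/p}\le L^\alpha$. Consider a dyadic interval $[s,s+Lh]$ and a grid point $t$ in it. Put $u_j=s+jh$, $t_j=(t\vee u_j)\wedge u_{j+1}$ and $\Delta=Z-Y^{s,Z_s}$. Then $\Delta_t=\sum_{j<L}(\mu_j+\nu_j)$, where
\[
\mu_j=Z_{t_j}-Y_{t_j}^{u_j,Z_{u_j}},\qquad
\nu_j=Y_{t_j}^{u_j,Z_{u_j}}-Y_{t_j}^{s,Z_s}-\Delta_{u_j}.
\]
Lemma \ref{le.Lipschitz}, applied conditionally on $\cF_{u_j}$, gives $\norm{\nu_j}_p\le Ch^{1/q}e(Lh)$. Also $\norm{\mu_j}_p\le e(h)$, and $\mu_j$ is the sum of a martingale difference and a drift term of norm at most $r:=h\norm{a}(\eta+\Lambda e(h))$. Therefore
\[
e(Lh)\le TL^{1/p}(e(h)+r)+Lr+CLh^{1/q}e(Lh).
\]
For $h$ below a constant depending on $L$, we have $CLh^{1/q}\le\frac12$ and $Lr\le e(h)+\eta$. Then
\[
e(Lh)+\eta\le7TL^{1/p}(e(h)+\eta)\le L^\alpha(e(h)+\eta).
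\]
Iterating this, and using \eqref{eq.doubling} a bounded number of times, we obtain
\[
e(1)\lesssim H^{-\alpha}(e(H)+\eta)\qquad\text{for every dyadic length }H\ge\delta.
\]

Let $H$ be the least dyadic length with $H\ge\delta\vee(\eta\wedge1)^{1/\theta}$. By \eqref{eq.step1}, $e(H)\lesssim\eta$. The result follows with $\kappa=1-\alpha/\theta$.
\end{proof}

We now allow $X$ to have unbounded jumps. A solution $Y$ is called \emph{controlled} if, for all large $n$, there are $N$, $\beta>1/p-1/q$ and $K$ such that, under $\PP_n$, the process $\sigma(Y)$ is $(N,\beta,K)$-controlled on $[0,1]$ for every mesh. For bounded jumps, $\PP_n=\PP$ when $n$ is large.

\begin{theorem}\label{th.main}
Let $V$ be a separable Banach space of martingale type $p\in[1,2]$ and cotype $q<\infty$. If $p=1$, assume that $V$ does not contain the trace classes uniformly. Let $X$ be any L\'evy process in a separable Banach space $U$, and let $\sigma\in C_b^\gamma(V;\cL(U,V))$ with $\gamma>q/p$. Then, for every $y\in V$:
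\begin{enumerate}[\rm(1)]
\item The Euler approximations $Y^\delta$ converge almost surely, uniformly on $[0,1]$, to a solution $Y(y)$ of \eqref{eq.SDE}. Its Riemann sums converge in probability in the norm of $V$.
\item $Y(y)$ is controlled, and it is the only controlled solution.
\item If $X$ has bounded jumps, there are $C$ and $\kappa>0$ such that, for all $t\in[0,1]$, $\delta$ and $y,y'$,
\[
\norm{Y_t^\delta-Y_t(y)}_p\le C\delta^\kappa,\qquad
\norm{Y_t(y)-Y_t(y')}_p\le C\norm{y-y'}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $X$ has bounded jumps. The value of $\kappa>0$ may decrease from line to line.

\emph{Convergence.} Let $\delta\le\delta'$ and $\Theta=\sigma(Y^\delta)$. By Lemma \ref{le.local} and (P3), $\Theta$ is controlled for both meshes, with uniform constants. By \eqref{eq.sewing-mesh},
\begin{equation}\label{eq.Riemann}
\norm{Y^\delta_t-y-\cR^{\delta'}(\sigma(Y^\delta))_t}_p\lesssim(\delta')^\kappa,\qquad t\in[0,1]\cap\delta'\Z.
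\end{equation}
Proposition \ref{pr.stability} therefore applies with mesh $\delta'$ and $\eta=C(\delta')^\kappa$. It gives
\begin{equation}\label{eq.Cauchy}
\norm{Y^\delta_t-Y^{\delta'}_t}_p\lesssim(\delta')^\kappa
\end{equation}
at the points of $\delta'\Z$. Within a step of length $\delta'$, the increments of both processes have $L^p$-norm $\lesssim(\delta')^{1/q}$, by \eqref{eq.sewing} and Lemma \ref{le.small-time}. So \eqref{eq.Cauchy} holds for all $t\in[0,1]$.

The process $Y^\delta-Y^{\delta'}$ is the sum of a c\`adl\`ag martingale and a drift term. By the estimates just proved, the expected total variation of the drift term is $\lesssim(\delta')^\kappa$. Doob's weak maximal inequality gives
\[
\PP\Bigl(\sup_{t\le1}\norm{Y^\delta_t-Y^{2\delta}_t}>\delta^{\kappa/2}\Bigr)\lesssim\delta^{\kappa/2}.
\]
By the Borel--Cantelli lemma, $Y^\delta$ converges almost surely, uniformly on $[0,1]$, to an adapted c\`adl\`ag process $Y$. Letting $\delta\downarrow0$ in \eqref{eq.Riemann} proves (1). Doing so in \eqref{eq.Cauchy} and Lemma \ref{le.Lipschitz}, and using right continuity and Fatou's lemma, proves (3).

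\emph{Uniqueness.} Given $\delta'$, choose $\delta\le\delta'$ with $\norm{\sigma(Y_t)-\sigma(Y_t^\delta)}_p\le(\delta')^{1/p}$ for all $t$. The polynomials that control $\sigma(Y^\delta)$ then control $\sigma(Y)$ for the mesh $\delta'$, with uniform constants. Hence $Y$ is controlled.

Let $\widetilde Y$ be any controlled solution. By \eqref{eq.sewing-mesh}, the sums $\cR^\delta(\sigma(\widetilde Y))_t$ converge in $L^p(\Omega;V)$ for each dyadic rational $t$. Testing with a separating sequence of functionals identifies the limit as $\widetilde Y_t-y$. Thus $Z=y+\cR^\delta(\sigma(\widetilde Y))$ satisfies $\norm{Z-\widetilde Y}_{p,[0,1]}\lesssim\delta^\kappa$. By Proposition \ref{pr.stability}, $Y^\delta_t\to\widetilde Y_t$ in $L^p$ for all dyadic rationals $t$. Therefore $\widetilde Y=Y$.

\emph{Unbounded jumps.} Apply the above under each measure $\PP_n$ of Subsection \ref{ss.Levy}. A solution under $\PP$ is also one under $\PP_n$. Since $\PP(\Omega_n)\uparrow1$, assertions (1) and (2) follow.
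\end{proof}

\begin{example}
Every UMD space has martingale type greater than $1$ and finite cotype \cite{HNVW1,HNVW2}. Spaces of nontrivial type do not contain $\ell^1_n$ uniformly. Banach lattices of finite cotype have Pisier's property $(\alpha)$, which the spaces $S_1^n$ do not have uniformly \cite{Pisier78}. So Theorem \ref{th.main} applies to all separable spaces in these three classes. A drift coefficient is included by adding time as a coordinate of $X$.
\end{example}

\begin{example}
For $V=L^r(\R^d)$, $1\le r<\infty$, the condition is $\gamma>\max\{r/2,2/r\}$. For instance, let $k\in L^{r'}(\R^d)$ and $\varrho\in L^1(\R^d)$, and let $f\colon\R\to\R$ be bounded with bounded derivatives of all orders. The coefficient
\[
\sigma(v)u=\bigl(\varrho\cdot f(k*v)\bigr)*u,\qquad u,v\in L^r(\R^d),
\]
is of class $C_b^\gamma$ for every $\gamma$. Equation \eqref{eq.SDE} is then solvable for every L\'evy measure on $L^r(\R^d)$. For $r>1$ these are exactly the measures described in \cite{NR}.
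\end{example}

\section{Sharpness of the hypotheses}

For $1\le p\le2\le q<\infty$, the lattice $\ell^p(\ell^q)$ satisfies (H). In the following example, each jump of the noise causes the coefficient to send the next jump into a new copy of $\ell^q$.

\begin{theorem}\label{th.sharp}
Let $1\le p\le2\le q<\infty$, $0<\gamma<q/p$ and $V=\ell^p(\ell^q)$. There are a pure jump L\'evy process $X$ in $U=\ell^q$ with bounded jumps and $\sigma\in C_b^\gamma(V;\cL(U,V))$ such that:
\begin{enumerate}[\rm(1)]
\item no family $(Y(y))_{y\in V}$ of solutions satisfies $\norm{Y_1(y)-Y_1(0)}_p\le C\norm{y}$;
\item if $\gamma<q/p-1$, there is an initial value for which \eqref{eq.SDE} has no solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n_k=2^{k^2}$ and $r_k=2^{-k}n_k^{-1/q}$. Choose disjoint sets $B_k\subseteq\N$ with $n_k^3$ elements, and let $\pi_k$ be the coordinate projection onto $B_k$. Let $X^k$ be independent compound Poisson processes of rate $n_k$, with jumps uniformly distributed on $\{\pm r_ke_i:i\in B_k\}$. Each coordinate jumps at rate $n_k^{-2}\le1$, so
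\[
\E\norm{X_1^k}^q\lesssim n_k^3r_k^qn_k^{-2}=2^{-kq}.
\]
By Doob's inequality, $X=\sum_kX^k$ converges uniformly, almost surely, to a L\'evy process in $\ell^q$.

Let $\Gamma=\{(k,z):k\in\N,\ z\in\Z^{B_k}\}$, and identify $V$ with the isomorphic space $\R\oplus\ell^q\oplus\ell^p(\Gamma;\ell^q)$. Since $\gamma<q$, the function $\norm{\cdot}^q$ on $\ell^q$ is of class $C_b^\gamma$ on bounded sets; see \cite[Section V.1]{DGZ}. Hence there is $\varphi\in C_b^\gamma(\ell^q;\R)$ with $\varphi(0)=1$ and support in the ball of radius $1/4$. Define $\sigma(x,w,v)u=(0,u,A(x,w)u)$, where
\[
A(x,w)u=\sum_k2^{-k}r_k^\gamma\tanh(x/r_k)\sum_{z\in\Z^{B_k}}\varphi(\pi_kw/r_k-z)\,e_{k,z}\otimes\pi_ku.
\]
For fixed $k$, the functions $\varphi(\cdot-z)$ have supports at mutual distance at least $1/2$. The rescaling $F\mapsto r^\gamma F(\cdot/r)$ does not increase the $C_b^\gamma$-norm when $r\le1$. So the $k$-th term has $C_b^\gamma$-norm $\lesssim2^{-k}$, and $\sigma\in C_b^\gamma$.

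A solution with initial value $(x,0,0)$ has the form $(x,X_t,v_t)$. Testing with coordinate functionals shows that the $(k,z)$-component of $v_1$ is
\[
2^{-k}r_k^\gamma\tanh(x/r_k)\sum_{s\le1:\,X^k_{s-}=r_kz}(X_s^k-X^k_{s-}).
\]
With probability tending to $1$, the process $X^k$ has at least $n_k/2$ jumps in $[0,1]$, all in different coordinates. Its positions before these jumps are then distinct, and
\[
\norm{v_1}\ge2^{-k}r_k^{\gamma+1}|\tanh(x/r_k)|\,(n_k/2)^{1/p}.
\]
For $x=0$ we have $v_1=0$. For $x=r_k$, the right-hand side divided by $x$ is comparable to $2^{-k(\gamma+1)}n_k^{1/p-\gamma/q}$, which tends to infinity. This proves (1).

For $x=1$ the right-hand side is comparable to $2^{-k(\gamma+2)}n_k^{1/p-(\gamma+1)/q}$. If $\gamma<q/p-1$, this tends to infinity, which is impossible for a $V$-valued random variable. This proves (2).
\end{proof}

The condition on trace classes is forced by the unboundedness of the triangular projection, due to Kwapie\'n and Pe{\l}czy\'nski \cite{KP}. That stochastic tensor integrals in Hilbert space need not be of trace class is known; see Zhao \cite{Zhao}. We include the short computation that we need. The summand $\ell^2$ below serves to record the noise.

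\begin{theorem}\label{th.trace}
For a separable Banach space $V$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $V$ does not contain the trace classes uniformly;
\item equation \eqref{eq.SDE} in $\ell^2\oplus V$ has a solution for every L\'evy process in a separable Banach space, every initial value, and every coefficient which is of class $C_b^\gamma$ for all $\gamma$;
\item the same holds for pure jump L\'evy processes in $\ell^2$ with bounded jumps.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\implies$(b): The space $\ell^2\oplus_2V$ has finite cotype, and
\[
g_n(\ell^2\oplus_2V)\le\max\{n^{-1/2},g_n(V)\}.
\]
So it satisfies the conclusion of Lemma \ref{le.Gauss}. That lemma is the only place where the condition on trace classes was used. Hence the proof of Theorem \ref{th.main} applies with $p=1$.

(b)$\implies$(c) is trivial.

(c)$\implies$(a): Let $W,W'$ be independent Brownian motions in $\R^d$ with covariance $d^{-1}\mathrm{Id}$. The singular value decomposition of the Volterra operator gives
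\[
A_d:=\int_0^1W_{t-}\otimes\d W_t'=\frac1d\sum_{j\ge1}s_jG_j\otimes G_j',\qquad s_j=\frac1{\pi(j-1/2)}.
\]
The matrix $Q=\sum_{j\le d}G_j\otimes G_j'$ is a product of two independent standard Gaussian matrices, so its operator norm has $L^2$-norm $\lesssim d$. Also $\E\operatorname{tr}(A_dQ^{\top})=d\sum_{j\le d}s_j$. Hence $(\E\norm{A_d}_{S_1^d}^2)^{1/2}\gtrsim\log d$. By the Kahane--Khintchine and Paley--Zygmund inequalities, there is an absolute constant $c>0$ with
\begin{equation}\label{eq.area}
\PP(\norm{A_d}_{S_1^d}>c\log d)>c.
\end{equation}

This remains true if $W,W'$ are replaced by independent symmetric compound Poisson processes with the same covariance and sufficiently small jumps. Indeed, as the jump size tends to zero, each Riemann sum converges in law by the central limit theorem. By the It\^o isometry, the Riemann sums approximate the integral in $L^2$ uniformly in the jump size.

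Choose independent such pairs $(W^k,W'^k)$, with jumps of norm at most $1$, in dimensions $d_k=2^{8^k}$. Then $X=(2^{-k}W^k,2^{-k}W'^k)_k$ is a pure jump L\'evy process with bounded jumps in $\bigoplus_k(\R^{d_k}\oplus\R^{d_k})=\ell^2$.

Suppose that (a) fails. Take uniformly bounded linear maps $\iota_k\colon S_1^{d_k}\to V$ with $\norm{\iota_kA}\ge\norm{A}$. For $w=(w_k,w_k')_k$ and $u=(u_k,u_k')_k$, the formula $b(w,u)=\sum_k\iota_k(w_k\otimes u_k')$ defines a bounded bilinear map. Choose $R$ such that $E=\{\sup_{t\le1}\norm{X_t}\le R\}$ has probability at least $1-c/4$. Let $\chi$ be a smooth compactly supported function equal to $1$ on $[0,R^2]$, and put
\[
\sigma(w,v)u=\bigl(u,\chi(\norm{w}^2)b(w,u)\bigr).
\]
This coefficient is of class $C_b^\gamma$ for all $\gamma$.

A solution starting at zero has the form $(X,v)$. On $E$ we have, almost surely for each $v^*$,
\[
\scapro{v_1}{v^*}=\sum_k\scapro{\zeta_k}{v^*},\qquad\zeta_k=4^{-k}\iota_kA_{d_k},
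\]
where the series converges in $L^2$ by the It\^o isometry in Hilbert space. The $\zeta_k$ are independent and symmetric. Let $F_k$ be a finite subset of the unit ball of $V^*$ which norms the range of $\iota_k$ within a factor $2$. By symmetry, for every $\tau>0$,
\[
\PP(\norm{v_1}>\tau)+\frac c4\ge\PP\Bigl(\max_{v^*\in F_k}\Bigl|\sum_j\scapro{\zeta_j}{v^*}\Bigr|>\tau\Bigr)\ge\frac12\PP(\norm{\zeta_k}>2\tau).
\]
By \eqref{eq.area}, the right-hand side exceeds $c/2$ for large $k$. Thus $\PP(\norm{v_1}>\tau)\ge c/4$ for every $\tau$, a contradiction.
\end{proof}

\section{Outlook}

We do not know whether every solution in the sense of Definition \ref{de.solution} is controlled. The endpoint $\gamma=q/p$ is also open in general, as is existence in the range $q/p-1\le\gamma<q/p$. The exponent $q/p$ is optimal for the class of spaces satisfying (H), but a particular space may allow less smoothness. Determining that value is likely to require a description of its L\'evy measures such as the one in \cite{NR}.

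We have treated bounded coefficients and no unbounded linear part. An extension to stochastic evolution equations would need a version of Proposition \ref{pr.poly} for stochastic convolutions. There the kernels depend on the times of the increments, whereas our proof uses that they depend only on their order.

\end{document}
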